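\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\inspol}{\mathcal{A}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bad}{\mathcal{Q}}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz stability for polygons from one measurement]{Global Lipschitz stability for polygonal conductivity inclusions from one boundary measurement}
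\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{polygonal inclusions, conductivity equation, single measurement, stability, inverse problems}
\subjclass[2020]{35R30, 35J25}

\begin{abstract}
For explicit classes of boundary data, we prove that one measurement determines a polygonal inclusion, convex or not, and its conductivity with Lipschitz stability. In a disc, every nontrivial localized measurement has this property. For an arbitrary nonconstant datum we prove local Lipschitz stability, and we show by an example that global uniqueness can fail.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the stable recovery of a polygonal inclusion from a single electrostatic experiment. The potential $u$ solves
\begin{equation}\label{conductivity}
\left\{\begin{array}{rcl}
\dive(\gamma\nabla u)&=&0\ \mbox{ in }\om\subset\RR^2,\\
u&=&\phi\ \mbox{ on }\der\om,
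\end{array}\right.
\qquad \gamma=1+(k-1)\chi_{\pol},
\end{equation}
where $\pol$ is a polygon inside $\om$ and $k\neq1$ is a positive constant. Let
\[\Lambda_\gamma:H^{1/2}(\der\om)\to H^{-1/2}(\der\om),\qquad \Lambda_\gamma\phi=\der_\nu u,\]
be the Dirichlet-to-Neumann map. We apply one voltage $\phi$, observe the current $\Lambda_\gamma\phi$ on a portion of the boundary, and look for both $\pol$ and $k$.

Beretta and Francini \cite{BF} proved that, for known $k$, the polygon depends Lipschitz continuously on the whole operator $\Lambda_\gamma$. Their estimate was extended to layered media \cite{BFV21}, to polyhedra and local maps \cite{ABFV} and, by Dai \cite{D}, to unknown $k$. These results use infinitely many measurements. For triangles, a sufficiently large finite number is enough \cite{AAS}.

With one measurement and known $k$, Friedman and Isakov \cite{FI} determined a convex polygon whose diameter is smaller than its distance from $\der\om$. The size restriction was removed for special currents in \cite{BFS} and \cite{AI}. A local stability estimate is in \cite{BFI}, and estimates of logarithmic type for convex polygons are in \cite{LT}. For nonconvex polygons, Seo \cite{S} proved uniqueness from two suitable currents. Hanke \cite{Han} then proved Lipschitz stability from these two currents, again for known $k$.

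Very recently Harrach \cite{Har} showed that one generic, or random, current determines any piecewise polynomial conductivity on a polyhedral subdivision. Alberti, Sanna and Santacesaria \cite{ASS} gave an abstract criterion for Lipschitz stability from one random experiment, and applied it to $W^{2,\infty}$ conductivities in dimension at least three. These theorems do not tell whether a given current works.

Here we prove global Lipschitz stability for $(\pol,k)$ from one \emph{given} datum, with no convexity or size assumption (Theorem \ref{mainteo}). The admissible data include:
\begin{itemize}
\item in a disc, every nonzero voltage or current that vanishes on some arc, and every nonconstant trigonometric polynomial;
\item in a simply connected $C^1$ domain, every current with a jump, such as the one injected by two electrodes with uniform density.
\end{itemize}
We also show that either one of the two currents of Seo and Hanke suffices, if $k$ is known and lies outside an explicit countable set. One would like to allow every nonconstant datum. We prove that the estimate then holds locally (Theorem \ref{localteo}), but that globally it is false (Theorem \ref{counter}). In our counterexample the two values of $k$ differ. For known $k$ and a completely arbitrary datum, global uniqueness is not settled here.

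The main idea is the following. If two different inclusions give the same data, then the two potentials, restricted to the region where they disagree, form a system that is closed under reflection. They can therefore be continued to the whole plane, with no singularities other than copies of the corner singularities. This is a severe restriction on $\phi$.

Several tools come from earlier work. Reflection across the sides and rotation invariance at a regular vertex go back to \cite{FI}. Corner expansions are used in \cite{BFI,S,Han}, index arguments in \cite{BFI,AIP}, and level set arguments in \cite{AM,S}. As in \cite{Han}, we pass from injectivity to stability by the compactness method of \cite{BV,B}, so our constants are not explicit.

Section 2 contains the assumptions and the statements, and Section 3 the proofs. In Section 4 we discuss applied currents, more general conductivities and what remains open.

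\section{Assumptions and main result}
We identify $\RR^2$ with $\CC$ and write $B_r(x)$ for open discs. Let $\om$ be a bounded connected open set with Lipschitz boundary. Let $\Sigma$ be an open subset of $\der\om$ that meets every connected component of $\der\om$. Thus, if $\om$ is simply connected, $\Sigma$ is any nonempty open portion. Currents are measured by the seminorm
\[\|g\|_\Sigma=\sup\left\{\langle g,\psi\rangle:\ \|\psi\|_{H^{1/2}(\der\om)}\leq1,\ \operatorname{supp}\psi\subset\Sigma\right\}.\]

A \emph{polygon} is the closed region bounded by a simple closed broken line with no angle equal to $\pi$. An \emph{inclusion} is a pair $(\pol,k)$, where $\pol\subset\om$ is a polygon and $0<k\neq1$. We identify it with the coefficient $\gamma$ in \eqref{conductivity}. We denote by $\inspol$ the set of inclusions such that:
\begin{itemize}
\item $\pol$ has at most $N_0$ vertices, and $\dist(\pol,\der\om)\geq d_0$;
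\item each vertex has distance at least $d_0$ from the sides that do not contain it;
\item each interior angle $\alpha$ satisfies $\alpha_0\leq\alpha\leq2\pi-\alpha_0$ and $|\alpha-\pi|\geq\alpha_0$;
\item $k_*^{-1}\leq k\leq k_*$ and $|k-1|\geq k_*^{-1}$.
\end{itemize}
The sets $\om$, $\Sigma$ and the positive numbers $N_0,d_0,\alpha_0,k_*$ are the \emph{a priori data}. For suitable a priori data, $\inspol$ contains the class considered in \cite{BF}.

For two inclusions $\gamma_0=(\pol^0,k_0)$ and $\gamma_1=(\pol^1,k_1)$ with the same number of vertices we set
\[d(\gamma_0,\gamma_1)=|k_0-k_1|+\min\max_j|P^0_j-P^1_j|,\]
where the minimum is over the counterclockwise labelings of the vertices. If the numbers of vertices differ, we set $d(\gamma_0,\gamma_1)=|k_0-k_1|+\diam\om$. Then $(\inspol,d)$ is a compact metric space, and $d$ dominates $|k_0-k_1|+d_H(\der\pol^0,\der\pol^1)$, where $d_H$ is the Hausdorff distance.

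A \emph{corner series} at $p\in\CC$ is an expression
\[\re\sum_\lambda c_\lambda(z-p)^\lambda,\qquad c_\lambda\in\CC,\]
where $\lambda$ runs over a subset of $[0,\infty)$ with no finite accumulation point, and $\sum|c_\lambda|\,|z-p|^\lambda$ converges in some disc centered at $p$. It defines a harmonic function on the universal cover of the punctured disc. We call $\phi$ \emph{elementary} if, near every point $p\in\der\om$, it is the trace of a branch of a corner series at $p$. Finally, we introduce the countable set of algebraic numbers
\[\mathcal{X}=\left\{\frac{\sin\pi s}{\sin\pi t}:\ s\in\QQ,\ t\in\QQ\setminus\ZZ\right\}.\]

\begin{teo}\label{mainteo}
Let $\phi\in H^{1/2}(\der\om)$ be nonconstant, and assume one of the following:
\begin{itemize}
\item[(a)] $\phi$ is not elementary;
\item[(b)] $\der\om$ contains an arc of a circle on which $\phi$ coincides with a polynomial, possibly zero.
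\end{itemize}
Then any two inclusions with $\|(\Lambda_{\gamma_0}-\Lambda_{\gamma_1})\phi\|_\Sigma=0$ coincide. Moreover, there is $C$, depending only on the a priori data and on $\phi$, such that
\begin{equation}\label{stab}
d(\gamma_0,\gamma_1)\leq C\,\|(\Lambda_{\gamma_0}-\Lambda_{\gamma_1})\phi\|_\Sigma\qquad\mbox{for all }\gamma_0,\gamma_1\in\inspol.
\end{equation}
Both conclusions also hold for inclusions with a fixed conductivity $k_0=k_1=k$, with $C$ depending on $k$ too, under the assumption
\begin{itemize}
\item[(c)] $\phi$ is continuous, the sets $\{\phi>t\}$ and $\{\phi<t\}$ are connected for every $t\in\RR$, and $\frac{k-1}{k+1}\notin\mathcal{X}$.
\end{itemize}
\end{teo}

In particular, if the right-hand side of \eqref{stab} is small, the two polygons have the same number of vertices. Case (b) gives at once the following statement.

\begin{coro}
Let $\om$ be a disc and $\Sigma$ any open arc of $\der\om$. Then \eqref{stab} holds for every nonzero $\phi\in H^{1/2}(\der\om)$ that vanishes on some arc, and for every nonconstant trigonometric polynomial.
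\end{coro}

\begin{rem}\label{examples}
Assumption (a) holds in each of the following cases.

(1) $\phi$ is not H\"older continuous.

(2) $\der\om$ is $C^1$ near a point $p$, $\phi$ is Lipschitz near $p$, and its tangential derivative has different one-sided limits at $p$. Indeed, suppose that $\phi$ is the trace of a corner series at $p$ with least positive exponent $\lambda$. If $\lambda<1$, the leading term cannot vanish on two opposite rays, and $\phi$ is not Lipschitz. If $\lambda\geq1$, the gradient of the series has a limit at $p$, and there is no jump.

(3) $\der\om$ is real analytic near $p$, and $\phi$ vanishes to infinite order at $p$ without vanishing in a neighborhood of $p$. Indeed, on either side of $p$ the trace of a corner series is a convergent series in real powers of the arclength.

Data as in (1) exist for every $\om$. Hence \eqref{stab} implies the estimates of \cite{BF} and \cite{D}, with a constant that depends on $\om$.
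\end{rem}

For arbitrary data we have the following two results.

\begin{teo}\label{localteo}
Let $\phi\in H^{1/2}(\der\om)$ be nonconstant. There are positive constants $\delta$, $C$ and $M$, depending only on the a priori data and on $\phi$, such that \eqref{stab} holds for all $\gamma_0,\gamma_1\in\inspol$ with $d(\gamma_0,\gamma_1)\leq\delta$, and at most $M$ elements of $\inspol$ produce the same current on $\Sigma$.
\end{teo}

\begin{teo}\label{counter}
There are two inclusions $\gamma_0,\gamma_1$, whose polygons are distinct concentric squares, such that $\Lambda_{\gamma_0}\phi=\Lambda_{\gamma_1}\phi$ on all of $\der\om$ in each of the following situations:
\begin{itemize}
\item[(i)] $\om$ is a disc and $\phi$ is a suitable nonconstant real analytic function;
\item[(ii)] $\om$ is a polygonal domain and $\phi$ is a suitable nonconstant function that vanishes on one side.
\end{itemize}
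\end{teo}

Thus, when $k$ is unknown, the assumption on $\phi$ in Theorem \ref{mainteo} cannot be dropped, and the circular arc in (b) cannot be replaced by a segment.

\section{Proof of the main result}
In Section \ref{srefl} we describe the solution near sides and vertices. In Section \ref{sder} we show that the derivative of the measurement with respect to $(\pol,k)$ is injective. Section \ref{scont} contains the continuation argument, and Sections \ref{sab} and \ref{sc} prove uniqueness. The stability estimates are derived in Section \ref{slip} and the counterexample is built in Section \ref{scounter}.

Throughout, $\phi$ is nonconstant. We denote by $u^e$ and $u^i$ the restrictions of $u$ to the connected set $\om\setminus\pol$ and to the interior of $\pol$, as well as their harmonic continuations.

\subsection{Reflections and corner series}\label{srefl}
\begin{lm}\label{lrefl}
Let $B$ be a disc and $\sigma$ the reflection in one of its diameters. Let $u\in H^1(B)$ solve $\dive(\gamma\nabla u)=0$, where $\gamma$ takes positive constant values $c$ and $c'$ on the two halves. Then the corresponding restrictions $w$, $w'$ of $u$ extend harmonically to $B$. Under $\sigma$, the function $w-w'$ is odd and $cw-c'w'$ is even. In particular,
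\begin{align}
w'&=\frac{c'+c}{2c'}\,w+\frac{c'-c}{2c'}\,w\circ\sigma,\label{R1}\\
w&=\frac{2c'}{c+c'}\,w'+\frac{c-c'}{c+c'}\,w\circ\sigma.\label{R2}
\end{align}
\end{lm}
\begin{proof}
On the first half, $u-u\circ\sigma$ and $cu+c'u\circ\sigma$ are harmonic, with zero Dirichlet and zero Neumann data on the diameter, respectively. Schwarz reflection extends them, and hence $w$ and $w'$. The parities are the transmission conditions. They say that $w$ and $w'$ have the same even part, while their odd parts are in the ratio $c':c$. This gives both formulas.
\end{proof}

Near a side of $\pol$, formula \eqref{R1} reads
\begin{equation}\label{R}
u^i=(1-m)u^e+m\,u^e\circ\sigma,\qquad m=\frac{k-1}{2k}.
\end{equation}
We also set $\mu=\frac{m}{1-m}=\frac{k-1}{k+1}$, so that $0<|\mu|<1$.

\begin{lm}\label{lseries}
Let $u\in H^1(B_R(p))$ solve $\dive(\gamma\nabla u)=0$, where $\gamma$ is a positive constant on each of finitely many sectors with vertex $p$. Then, on each sector, $u$ is a branch of a corner series at $p$ that converges in $B_R(p)$.
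\end{lm}
\begin{proof}
Let $\Theta_n$ be the eigenfunctions of the periodic problem $-(\gamma\Theta')'=\lambda_n^2\gamma\Theta$, orthonormal in $L^2(\gamma\,d\theta)$. The $\lambda_n$ grow linearly, and separation of variables gives $u=\sum a_n(r/R)^{\lambda_n}\Theta_n(\theta)$ with $a_n$ bounded. On each sector $\Theta_n=\re(A_ne^{i\lambda_n\theta})$, and the normalization bounds $A_n$.
\end{proof}

Place a vertex of $\pol$ at the origin. Let $\alpha$ be its interior angle and put $\beta=\pi-\alpha$, so that $0<|\beta|<\pi$. Write the exterior sector as $\theta_-<\theta<\theta_+$, with $\theta_\pm=\psi\pm(\pi+\beta)/2$. In this sector
\begin{equation}\label{series}
u^e=u(0)+\re\sum_{\lambda\in E}c_\lambda z^\lambda,\qquad E\subset(0,\infty),\quad c_\lambda\neq0.
\end{equation}
We put $c_\lambda=0$ for $\lambda\notin E$.

Apply \eqref{R} on the two sides that meet at the vertex. A term $\re(cz^\lambda)$ of $u^e$ produces, in the interior sector $\theta_+<\theta<\theta_-+2\pi$, the terms $\re(C^\pm z^\lambda)$ with
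\[C^+=(1-m)c+m\bar c\,e^{-2i\lambda\theta_+},\qquad C^-=e^{-2\pi i\lambda}\left((1-m)c+m\bar c\,e^{-2i\lambda\theta_-}\right).\]
For every real $\lambda$ we have
\begin{equation}\label{D}
C^+-C^-=2i(1-m)e^{-i\pi\lambda}D_\lambda(c),\qquad D_\lambda(c):=c\sin\pi\lambda-\mu\,\bar c\,e^{-2i\lambda\psi}\sin\beta\lambda.
\end{equation}

\begin{lm}\label{lexp}
\begin{itemize}
\item[(i)] $D_\lambda(c_\lambda)=0$ for every $\lambda\in E$.
\item[(ii)] If $\lambda\neq0$ and $D_\lambda(c)=0$ for some $c\neq0$, then
\begin{equation}\label{modulus}
|\sin\pi\lambda|=|\mu\sin\beta\lambda|.
\end{equation}
In particular $|\lambda|>1/2$ and $\lambda\neq1$. If $\lambda$ is an integer, then $\beta\lambda\in\pi\ZZ$.
\item[(iii)] Either $E$ contains an integer, or $E$ is infinite.
\end{itemize}
\end{lm}
\begin{proof}
Statement (i) holds because both sides give the same function $u^i$. Statement (ii) follows by taking moduli, since $|\mu|<1$ and $0<|\beta|<\pi$.

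For (iii), note that $E\neq\emptyset$ because $\phi$ is nonconstant. If $E$ is finite, \eqref{series} can be continued along a loop in $\om\setminus\pol$ that winds once around $\pol$. This multiplies $c_\lambda$ by $e^{2\pi i\lambda}$. As $u^e$ is single valued, all the exponents are integers.
\end{proof}

\subsection{Injectivity of the derivative}\label{sder}
Fix an inclusion $(\pol,k)$ with vertices $P_1,\dots,P_N$. For small $\xi=(v_1,\dots,v_N,\dot k)\in\CC^N\times\RR$, let $\gamma_\xi$ be the inclusion with vertices $P_j+v_j$ and conductivity $k+\dot k$, and let $u_\xi$ be the corresponding solution.

Choose Lipschitz functions $\eta_j$ with compact support in $\om$, affine on each side of $\pol$, with $\eta_j(P_l)=\delta_{jl}$. The bi-Lipschitz map $\Phi_\xi=\mathrm{id}+\sum\eta_jv_j$ carries $\pol$ onto the new polygon and is the identity near $\der\om$. The function $u_\xi\circ\Phi_\xi$ solves an elliptic equation in divergence form whose coefficients depend smoothly on $\xi$ in $L^\infty(\om)$. Hence $u_\xi\circ\Phi_\xi\in H^1(\om)$ and
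\[T(\xi)=\Lambda_{\gamma_\xi}\phi\in H^{-1/2}(\der\om)\]
are smooth functions of $\xi$. For differentiability results of this kind see \cite{BFV17,D}.

\begin{prop}\label{pinj}
If $\|T'(0)\xi\|_\Sigma=0$, then $\xi=0$.
\end{prop}
\begin{proof}
Write $u_t=u_{t\xi}$, and denote derivatives at $t=0$ by a dot. The function $\dot u^e$ is harmonic in $\om\setminus\pol$ and has zero Cauchy data on $\Sigma$, so $\dot u^e=0$.

Suppose first that all the $v_j$ vanish. Then $\dot u\in H^1_0(\om)$ is zero outside $\pol$ and harmonic inside, so $\dot u=0$. Differentiate the weak form of the equation and use a test function equal to $u$ on $\pol$. This gives $\dot k\int_\pol|\nabla u|^2=0$. Since $u^i$ is nonconstant by \eqref{R1}, we get $\dot k=0$. From now on we assume that some $v_j\neq0$ and seek a contradiction.

Let $x$ be an interior point of a side. Let $R_t$ be a smooth family of rigid motions, with $R_0=\mathrm{id}$, that carries the line of this side onto the moved line. Replace $\Phi_{t\xi}$ by $\Phi_{t\xi}+\eta(R_t-\Phi_{t\xi})$, where $\eta$ is a cutoff function at $x$. The argument above then shows that $u_t\circ R_t$ depends smoothly on $t$ in $H^1$ near $x$. By Schwarz reflection in a fixed line, the continuations $u^e_t$ and $u_t^i$ are smooth in $(t,z)$ near $(0,x)$. We may therefore differentiate \eqref{R}. Since $\dot u^e=0$, near each open side we obtain
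\begin{equation}\label{dotu}
\dot u^i=\frac{d}{dt}\Big[(1-m_t)u^e+m_t\,u^e\circ\sigma_t\Big]_{t=0},
\end{equation}
where $\sigma_t$ is the reflection in the moved side.

\emph{Step 1. If a vertex has velocity $v\neq0$, then $\min E>3/2$ at that vertex, and $\dot k=0$.}

Place the vertex at the origin. Through \eqref{series}, the brackets in \eqref{dotu} for the two adjacent sides are defined in the interior sector. They agree there to first order in $t$. Put $z=tv+\zeta$ and use
\[u^e(tv+\zeta)=u^e(\zeta)+t\re\sum_{\lambda\in E}v\lambda c_\lambda\zeta^{\lambda-1}+O(t^2).\]
We compare the coefficients of $\zeta^\lambda$ by means of \eqref{D}, where now $\mu$, $\psi$ and $\beta$ depend on $t$. For every real $\lambda\neq0$ we find
\begin{equation}\label{linD}
D_\lambda\big(v(\lambda+1)c_{\lambda+1}\big)=\bar c_\lambda\,\frac{d}{dt}\Big[\mu\,e^{-2i\lambda\psi}\sin\beta\lambda\Big]_{t=0}.
\end{equation}

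Let $\lambda\in E$ be such that $\lambda-1\notin E$. By \eqref{linD}, $D_{\lambda-1}(v\lambda c_\lambda)=0$, so both $\lambda$ and $\lambda-1$ satisfy \eqref{modulus}. Hence $\lambda>3/2$. Also, $\lambda$ is not an integer, since $\beta\notin\pi\ZZ$. From
\[0=\sin^2\beta\lambda-\sin^2\beta(\lambda-1)=\sin\beta\,\sin\beta(2\lambda-1)\]
we obtain
\begin{equation}\label{progression}
\beta(2\lambda-1)\in\pi\ZZ.
\end{equation}
If $\lambda+1$ were in $E$, we would get $\beta(2\lambda+1)\in\pi\ZZ$ in the same way. Then $|\beta|=\pi/2$ and $\lambda\in\frac12+\ZZ$, which contradicts \eqref{modulus}. So $\lambda+1\notin E$.

It follows that no two elements of $E$ differ by $1$, and the preceding conclusions apply to every $\lambda\in E$. In particular $E$ is infinite, by Lemma \ref{lexp}(iii). For $\lambda\in E$ the left-hand side of \eqref{linD} vanishes. Multiplying by $e^{2i\lambda\psi}/\bar c_\lambda$ and taking real parts, we get
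\[\dot\mu\sin\beta\lambda+\mu\dot\beta\lambda\cos\beta\lambda=0.\]
By \eqref{progression}, $\tan\beta\lambda$ takes only the two finite nonzero values $\tan(\beta/2)$ and $-\cot(\beta/2)$. Letting $\lambda\to\infty$ in $E$ gives $\dot\beta=0$, and then $\dot\mu=0$. Thus $\dot k=0$.

\emph{Step 2. A boundary relation.}

Let $f=\der_{x_1}u^i-i\der_{x_2}u^i$, and let $H$ be holomorphic in the interior of $\pol$ with $\re H=\dot u^i$. Both functions extend across the open sides. Near a side write $u^e=\re F$ with $F$ holomorphic. Since $\dot k=0$, formula \eqref{dotu} gives
\[H(z)=m\,\overline{F'(\sigma z)\,\dot\sigma(z)}+i\,\mathrm{const}.\]
Here $\dot\sigma$ is an affine function of $\bar z$, and it vanishes at any endpoint of the side that does not move. By Step 1, the first term on the right is, at each endpoint $P_j$, a convergent series in positive powers of $z-P_j$. So adjacent sides have the same constant, and we normalize it to be zero.

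On the side we have $\dot\sigma=2h\nu$, where $\nu\in\CC$ is the outer unit normal and $h$ is the normal velocity, a real affine function. With $L(a+ib)=ka+ib$, the transmission conditions read $\nu F'=L(\nu f)$. Therefore
\begin{equation}\label{RH}
\overline H=2m\,h\,L(\nu f)\qquad\mbox{on each side.}
\end{equation}
Since some vertex moves, $h\not\equiv0$ on some side, and so $H\not\equiv0$. By \eqref{RH}, it follows that $h\not\equiv0$ on every side. At $P_j$ the functions $f$ and $H$ have leading terms of orders $\lambda_j-1$ and $o_j$, respectively, where $\lambda_j>0$ and $o_j>0$.

\emph{Step 3. The argument principle.}

Along a side, $\arg f$ and $\arg H$ are continuous modulo $\pi$, also at the zeros. Let $\Delta(f)$ and $\Delta(H)$ be the sums of their increments along the sides, traversed counterclockwise. Let $\alpha_j$ be the interior angle at $P_j$. We apply the argument principle to $\pol$, with small discs removed around the vertices and around the zeros on the sides. This gives
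\begin{equation}\label{argprinc}
\Delta(f)\geq\sum_j(\lambda_j-1)\alpha_j,\qquad \Delta(H)\geq\sum_jo_j\alpha_j.
\end{equation}

On each side let $\vartheta$ be a continuous determination of $\arg(\nu f)$ modulo $\pi$. When we pass $P_j$, the normal turns by $\pi-\alpha_j$ and $\arg f$ changes by $-(\lambda_j-1)\alpha_j$. So, going once around $\der\pol$, we can choose the determinations in such a way that $\vartheta$ jumps by $\pi-\lambda_j\alpha_j<\pi$ at $P_j$. Since $\sum(\pi-\alpha_j)=2\pi$, the first inequality in \eqref{argprinc} shows that the total increment of $\vartheta$ is $n\pi$, with an integer $n\geq2$.

Let $\ell(\vartheta)$ be a continuous determination of $\arg L(e^{i\vartheta})$. It is strictly increasing and satisfies $\ell(\vartheta+\pi)=\ell(\vartheta)+\pi$. Thus $\ell(\vartheta)$ also has total increment $n\pi$, and its jump $K_j$ at $P_j$ is smaller than $\pi$. By \eqref{RH}, $\arg H\equiv-\ell(\vartheta)$ modulo $\pi$. Therefore $K_j-o_j\alpha_j$ is a multiple of $\pi$ smaller than $\pi$, so that $K_j\leq o_j\alpha_j$. We conclude that
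\[\Delta(H)=-n\pi+\sum_jK_j\leq-2\pi+\sum_jo_j\alpha_j,\]
which contradicts \eqref{argprinc}.
\end{proof}

\subsection{Continuation of two solutions with the same data}\label{scont}
Here and in Section \ref{sab} we assume that $\gamma_0\neq\gamma_1$ are inclusions whose solutions $u_0$, $u_1$ have the same Cauchy data on $\Sigma$.

Let $\NN$ be the finite set of \emph{nodes}, that is, the vertices of the two polygons and the isolated points of $\der\pol^0\cap\der\pol^1$. The \emph{edges} are the components of $(\der\pol^0\cup\der\pol^1)\setminus\NN$. The \emph{faces} are the components of $\om\setminus(\der\pol^0\cup\der\pol^1)$. Each edge separates two different faces. We write $u_j^U$ for the restriction of $u_j$ to a face $U$, continued across the edges of $U$.

A face is \emph{neutral} if $\gamma_0=\gamma_1$ and $u_0=u_1$ in it. Otherwise it is \emph{active}. By unique continuation from $\Sigma$, the faces adjacent to $\der\om$ are neutral. Active faces exist because $\gamma_0\neq\gamma_1$.

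\begin{lm}\label{lclosed}
Let an edge separate an active face $U$ from a face $U'$, and let $\sigma$ be the reflection in this edge. Near the edge, $u_j^U$ is a linear combination with constant coefficients of $u_0^U\circ\sigma$, of $u_1^U\circ\sigma$ and, only if $U'$ is active, of $u_j^{U'}$.
\end{lm}
\begin{proof}
If $U'$ is active, this is \eqref{R2}. Let $U'$ be neutral, and let $c_j$ be the value of $\gamma_j$ in $U$. If $c_0=c_1$, then \eqref{R1} gives $u_0^U=u_1^U$, and $U$ would be neutral. So $c_0\neq c_1$. By Lemma \ref{lrefl}, $u_0^U-u_1^U$ is odd and $c_0u_0^U-c_1u_1^U$ is even under $\sigma$. These two relations can be solved for $u_0^U$ and $u_1^U$.
\end{proof}

Let $\Gamma_n$ be the set of products of at most $n$ reflections in the lines of the edges, and let $\Gamma=\bigcup_n\Gamma_n$. The set $\bad_n=\Gamma_n\NN$ is finite and $\bad=\Gamma\NN$ is countable. Let $\MM_n(x)$ be the real span of the germs at $x$ of the functions
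\begin{equation}\label{generators}
u_j^U\circ g,\qquad j\in\{0,1\},\quad U\mbox{ active},\quad g\in\Gamma_n,\quad g(x)\in\overline U\setminus\NN,
\end{equation}
and let $\MM(x)=\bigcup_n\MM_n(x)$. By an \emph{arc} we mean a segment or an arc of a circle.

\begin{lm}\label{lstep}
There are $r_0>0$ and $n_0\in\mathbb{N}$ such that, for all $x$ and $n$ and all $w\in\MM_n(x)$:
\begin{itemize}
\item[(i)] $w$ is a finite sum of branches of corner series, each converging in a disc that contains $B_{r_0}(x)$;
\item[(ii)] $w$ can be continued along every arc from $x$ to a point $y$ that lies in $B_{r_0}(x)$ and avoids $\bad_n$, and the resulting germ belongs to $\MM_{n+n_0}(y)$.
\end{itemize}
\end{lm}
\begin{proof}
By linearity and composition with $g$, it suffices to treat $w=u_j^U$ at a point $x\in\overline U\setminus\NN$, with $n=0$. Choose $R$ such that, for each node $p$, the disc $B_{2R}(p)$ lies in $\om$, contains no other node and meets only edges that end at $p$. Then choose $r_0<R/2$ with the following property: if a point $x'$ of an edge has distance at least $R/2$ from $\NN$, then $B_{2r_0}(x')$ lies in $\om$ and meets no other edge and no node.

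Suppose that $\dist(x,\NN)\geq R$. Then $B_{r_0}(x)$ lies either in $U$ or in one of the discs $B_{2r_0}(x')$. In both cases $w$ is harmonic in $B_{r_0}(x)$, and its Taylor series gives (i). By Lemma \ref{lclosed}, its germ at any $y\in B_{r_0}(x)$ belongs to $\MM_1(y)$.

Suppose that $|x-p|<R$ for a node $p$. Then (i) follows from Lemma \ref{lseries}, and $w$ is defined on the universal cover of $B_{2R}(p)\setminus\{p\}$. Let $\omega$ be the least opening of the sectors into which the edges divide the discs around the nodes. We claim that the series of an active sector, continued by an angle $s\leq l\omega$ beyond that sector, has its germs in $\MM_l$.

For $l=0$ this is the definition. In general, the identity of Lemma \ref{lclosed} on the first edge crossed extends to an identity between corner series. It expresses our germ through germs of series of active sectors, possibly composed with one reflection. Each of these is taken in its own closed sector or at an angle at most $s-\omega$ beyond it. The claim follows by induction on $l$. An arc turns around $p$ by at most $2\pi$, so (ii) holds with $n_0=\lceil2\pi/\omega\rceil$.
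\end{proof}

We call \emph{$n$-path} a path contained in $\overline{B_n(0)}$ and made of at most $n$ arcs.

\begin{prop}\label{pcont}
Let $x\notin\bad$ and $w\in\MM(x)$.
\begin{itemize}
\item[(i)] The germ $w$ can be continued along every path from $x$ that is made of finitely many arcs and avoids $\bad$. At the endpoint $y$ the resulting germ belongs to $\MM(y)$.
\item[(ii)] For every $n$ there is a finite set $S\subset\bad$ such that $w$ can be continued along every $n$-path from $x$ that avoids $S$.
\item[(iii)] For every face $U$, active or not, the germs of $u_0^U$ and $u_1^U$ at any $y\in U\setminus\bad$ belong to $\MM(y)$.
\end{itemize}
\end{prop}
\begin{proof}
For (i), divide the path into arcs of length less than $r_0$ and apply Lemma \ref{lstep}(ii) repeatedly. For an $n$-path the number of such arcs is bounded in terms of $n$. So only one of the finite sets $\bad_l$ has to be avoided, and this proves (ii).

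Statement (iii) holds for active faces by definition. Suppose that it holds for $U$, and that $U'$ shares an edge with $U$. Choose $y\notin\bad$ on this edge. Two points of a domain that lie outside a countable set can be joined in the domain by a broken line that avoids the set. Hence, by (i), the germ of $u_j^U$ at $y$ belongs to $\MM(y)$. By \eqref{R1} so does the germ of $u_j^{U'}$, and (i) gives the statement for $U'$. Every face is reached in this way.
\end{proof}

\subsection{Uniqueness under assumptions (a) and (b)}\label{sab}
We show that the situation of Section \ref{scont} is incompatible with (a) and with (b).

\begin{proof}[Case (a)]
Let $p\in\der\om$. Take a Lipschitz coordinate rectangle $W$ centered at $p$, of diameter less than $r_0$ and disjoint from the polygons. Take $x\in(W\cap\om)\setminus\bad$. By Proposition \ref{pcont}(iii) and Lemma \ref{lstep}(i), the germ of $u_0$ at $x$ is a finite sum of branches of corner series at points $p_l$. Each of them converges on $W$.

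Let $W'\subset W$ be a smaller coordinate rectangle at $p$ that contains no $p_l\neq p$. Continue the sum from $x$ to $W'\cap\om$, along a path in $W\cap\om$ that avoids the points $p_l$. The terms with $p_l\neq p$ are harmonic in $W'$ and have Taylor series at $p$. Therefore $u_0$ is a branch of a corner series at $p$ in a neighborhood of $p$ in $\om$. Since $p$ is arbitrary, $\phi$ is elementary, contrary to (a).
\end{proof}

\begin{proof}[Case (b)]
After a similarity, the arc lies on the unit circle, and $\phi$ coincides on it with a harmonic polynomial $q$. Put $z^*=1/\bar z$. We enlarge $\bad$ to a countable set that contains $0$, is invariant under $\Gamma$ and, apart from $0$, is invariant under $z\mapsto z^*$. Proposition \ref{pcont} remains true.

Choose an interior point $x_0\notin\bad$ of the arc. By Schwarz reflection, $u_0$ extends across the arc, and its germ $w_0$ at $x_0$ satisfies
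\begin{equation}\label{kelvin}
w_0(z)+w_0(z^*)=q(z)+q(z^*).
\end{equation}
By Proposition \ref{pcont}, $w_0\in\MM(x_0)$.

Let $x\notin\bad$. We say that $w\in\MM(x)$ is \emph{regular at infinity} if for every $n$ there is $\rho$ with the following property. Let $\zeta$ be a broken line from $x$ to a point $y$ with $|y|>\rho$. Suppose that $\zeta$ avoids $\bad$, has at most $n$ segments, and has all its vertices except $y$ in $B_n(0)$. Then the continuation of $w$ along $\zeta$ extends harmonically to $B_{|y|-\rho}(y)$.

\emph{Step 1. The germ $w_0$ is regular at infinity.}

Fix $n\geq2$, and let $S$ be the finite set of Proposition \ref{pcont}(ii) for $w_0$ and $3n$-paths. Choose $\ep\in(0,1)$ such that $\overline{B_\ep(0)}$ contains no nonzero point of $S$ and $\der B_\ep(0)$ avoids $\bad$.

Let $\zeta$ be a broken line as above, with $|y|>n$. Split it into the part $\zeta_1$ contained in $\overline{B_n(0)}$ and a final segment $\zeta_2$. For $0\leq s\leq\ep$, project radially onto $\der B_s(0)$ the portion of $\zeta_1$ that lies in $B_s(0)$. This is a homotopy with fixed endpoints, through $3n$-paths that avoid $S$. By the monodromy theorem, we may replace $\zeta_1$ with a $3n$-path $\zeta_1'$ that lies in $\{|z|\geq\ep\}$ and avoids $\bad$.

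Fix an integer $n'\geq\max\{3n+2,1/\ep\}$, and let $S'$ be the finite set for $w_0$ and $n'$-paths. Choose $\rho>n$ such that $B_{1/\rho}(0)$ contains no nonzero point of $S'$. These choices do not depend on $\zeta$.

Let $|y|>\rho$, and let $\zeta_3$ be any segment from $y$ that lies in $B_{|y|-\rho}(y)$. The image of the path $\zeta_1'\zeta_2\zeta_3$ under $z\mapsto z^*$ is an $n'$-path from $x_0$ that avoids $S'$. So $w_0$ can be continued along this image. By \eqref{kelvin}, it can also be continued along $\zeta_1'\zeta_2\zeta_3$. As $\zeta_3$ is arbitrary, the germ at $y$ extends to $B_{|y|-\rho}(y)$.

\emph{Step 2. A uniform version.}

Regularity at infinity is preserved by linear combinations, by composition with an element of $\Gamma$, and by continuation along a fixed broken line that avoids $\bad$. Both $u_0$ and $u_1$ have the germ $w_0$ at $x_0$. We pass from face to face with \eqref{R1}, as in Proposition \ref{pcont}(iii), and find that all the germs of the functions $u_j^U$ outside $\bad$ are regular at infinity.

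Fix a point $x_U\in U\setminus\bad$ in each active face. The faces are polygonal, so there is $n$ such that $\overline\om\subset B_n(0)$ and each point of $\overline U\setminus\bad$ can be reached from $x_U$ through $U$ by a broken line that avoids $\bad$ and has fewer than $n$ segments. We apply the definition to the finitely many germs at the points $x_U$ and obtain one number $\rho$ such that:
\begin{equation}\label{uniform}
\parbox{0.82\textwidth}{if $U$ is active, $x\in\overline U$, $|y|>\rho$ and the segment $[x,y]$ avoids $\bad$, then the continuation of $u_j^U$ along $[x,y]$ extends to $B_{|y|-\rho}(y)$.}
\end{equation}

\emph{Step 3. Conclusion.}

Let $U$ be active and $x\in U\setminus\bad$. Take a segment $[x,y]$ of large length $s$ that avoids $\bad$. The continuation of $u_0^U$ to $y$ is a finite combination of germs $u_j^{U'}\circ g$ as in \eqref{generators}, with $g(y)\in\overline{U'}$. Now continue each term back to $x$. This amounts to continuing $u_j^{U'}$ along $[g(y),g(x)]$, and we have $|g(x)|\geq s-n$. By \eqref{uniform}, each term extends to $B_{s-n-\rho}(x)$. Letting $s\to\infty$, we see that $u_0^U$ extends harmonically to the whole plane. By \eqref{R1}, so do $u_0^e$ and $u_0^i$.

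Hence \eqref{R} holds in the whole plane for every side of $\pol^0$, and the function $u_0^e\circ\sigma$ does not depend on the side. So $u_0^e$ is invariant under a nontrivial rotation about each vertex. The group generated by these rotations contains two independent translations. Indeed, if all of them are half-turns, we take their products. Otherwise we take the commutator of two of them and its conjugate by one that is not a half-turn. Thus $u_0^e$ is doubly periodic and therefore constant. This contradicts the assumption on $\phi$.
\end{proof}

\subsection{Uniqueness under assumption (c)}\label{sc}
Here $k_0=k_1=k$ and $\mu\notin\mathcal{X}$. We need the Skolem--Mahler--Lech theorem \cite{L}: a linear recurrence sequence of complex numbers with infinitely many zeros vanishes on an infinite arithmetic progression.

\begin{lm}\label{lunimodal}
Under (c), $\min E<3/2$ at every vertex $p$ of any inclusion. In particular $\min E$ is not an integer.
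\end{lm}
\begin{proof}
Let $r^\lambda\Theta(\theta)$ be the leading term of $u-u(p)$. The argument of $\Theta-i\Theta'/\lambda$ increases at rate $\lambda$ in each of the two sectors. At the two interfaces it jumps within a quadrant. So its total increment is $2\pi l$ with $|l-\lambda|<1/2$, and $\Theta$ changes sign $2l$ times.

If $\lambda\geq3/2$, then $l\geq2$. So there are four short segments from $p$, in cyclic order, on which $u-u(p)$ has alternating signs. By the maximum principle, every component of $\{u>u(p)\}$ in $\overline\om$ meets $\der\om$. By (c), this set is therefore connected, and so is $\{u<u(p)\}$. Joining the segments of equal sign within these sets gives two closed curves that meet only at $p$, where they cross. This is impossible in the plane.
\end{proof}

Let $u_0$ and $u_1$ have the same Cauchy data on $\Sigma$. Let $p_0$ be an extreme point of the convex hull of $\pol^0\cup\pol^1$. The exterior of the hull near $p_0$ lies in a face $G$ adjacent to $\der\om$, and $u_0=u_1$ in $G$.

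Suppose that $p$ is a vertex of one polygon and that $G$ contains a sector at $p$. By Lemma \ref{lunimodal}, the common solution has no harmonic continuation from this sector to a neighborhood of $p$. So $p$ is a vertex of both polygons. With the same branch of the argument on the sector, the two expansions \eqref{series} coincide. Let $\beta_j$, $\psi_j$ be the parameters of the corner of $\pol^j$ at $p$. Lemma \ref{lexp}(i) gives
\begin{equation}\label{match}
e^{-2i\lambda\psi_0}\sin\beta_0\lambda=e^{-2i\lambda\psi_1}\sin\beta_1\lambda\neq0\qquad\mbox{for }\lambda\in E\setminus\ZZ.
\end{equation}

\begin{lm}\label{lcorner}
The two corners at $p$ coincide if $p=p_0$, and also if the two exterior sectors have the same angle $\theta_-$ or the same angle $\theta_+$.
\end{lm}
\begin{proof}
We first prove that $\beta_0=\beta_1$. Suppose not, and let $\lambda\in E\setminus\ZZ$. If $p=p_0$, then $\beta_0,\beta_1>0$, and the moduli in \eqref{match} give $\lambda(\beta_0\pm\beta_1)\in\pi\ZZ$ for one choice of the sign. In the other case \eqref{match} reduces to $e^{2i\lambda\beta_0}=e^{2i\lambda\beta_1}$. So each element of $E\setminus\ZZ$ is an integer multiple of one of at most two finite numbers $\kappa=\pi/|\beta_0\pm\beta_1|$.

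If $E$ contains an integer, then $\beta_0,\beta_1\in\pi\QQ$. Hence $\lambda=\min E$ is rational, and \eqref{modulus} gives $\mu\in\mathcal{X}$, a contradiction. So $E$ contains no integer and is infinite. By \eqref{modulus}, for one of the numbers $\kappa$ the equation
\[\cos(2\pi\kappa l)-\mu^2\cos(2\beta_0\kappa l)=1-\mu^2\]
has infinitely many solutions $l\in\mathbb{N}$ with $\kappa l\in E$. By the Skolem--Mahler--Lech theorem it holds on an arithmetic progression, say of step $a$.

Distinct geometric sequences are linearly independent, and $0<\mu^2<1$. Comparing coefficients along the progression, we get first $e^{2\pi i\kappa a}=\pm1$ and then $e^{2i\beta_0\kappa a}=\pm1$. Thus $\kappa\in\QQ$ and $\beta_0\kappa\in\pi\QQ$. Again \eqref{modulus} gives $\mu\in\mathcal{X}$, a contradiction.

Therefore $\beta_0=\beta_1=\beta$, and this settles the second case. If $p=p_0$, both corners have opening $\pi-\beta$ and lie in a sector of opening less than $\pi$. So $|\psi_0-\psi_1|<\beta$. For $\lambda=\min E$ we have $\lambda\beta\leq\pi$. Otherwise we would have $0<\lambda\beta-\pi<\lambda\pi-\pi<\pi/2$, which contradicts \eqref{modulus}. Since $\lambda(\psi_0-\psi_1)\in\pi\ZZ$ by \eqref{match}, we get $\psi_0=\psi_1$.
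\end{proof}

The corners coincide at $p_0$, so the two sides that leave $p_0$ counterclockwise overlap. Follow them to the nearer endpoint $p_1$. Both polygons are simple, so $G$ borders the whole segment and contains a sector at $p_1$ adjacent to it. Hence $p_1$ is a vertex of both polygons, and by Lemma \ref{lcorner} the corners at $p_1$ coincide. Repeating the argument around the boundary, we obtain $\pol^0=\pol^1$.

\subsection{Lipschitz stability estimate}\label{slip}
\begin{proof}[Proof of Theorem \ref{localteo}]
Fix $\gamma\in\inspol$ and let $T$ be as in Section \ref{sder}. By Proposition \ref{pinj} and finite dimensionality, $\|T'(0)\xi\|_\Sigma\geq2c|\xi|$ for some $c>0$. Since $T$ is $C^1$, we have
\[\|T(\xi)-T(\xi')\|_\Sigma\geq c|\xi-\xi'|\]
for $\xi$ and $\xi'$ near $0$. Thus \eqref{stab} holds for all pairs in a neighborhood of $\gamma$. Cover the compact space $\inspol$ by finitely many such neighborhoods, and take $\delta$ smaller than a Lebesgue number of the cover. This gives the estimate for $d(\gamma_0,\gamma_1)\leq\delta$. Distinct inclusions with the same current are then more than $\delta$ apart, and compactness bounds their number.
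\end{proof}

\begin{proof}[Proof of Theorem \ref{mainteo}]
Uniqueness was proved in Sections \ref{sab} and \ref{sc}. It implies that the continuous function $\|(\Lambda_{\gamma_0}-\Lambda_{\gamma_1})\phi\|_\Sigma$ has a positive lower bound on the compact set of pairs in $\inspol$ with $d(\gamma_0,\gamma_1)\geq\delta$. In case (c) we consider only the pairs with $k_0=k_1=k$. Since $d$ is bounded, \eqref{stab} holds on this set. The remaining pairs are covered by Theorem \ref{localteo}.
\end{proof}

\subsection{A counterexample}\label{scounter}
We use the fact that Dirichlet and Neumann conditions on a square both propagate by reflection, as in the known examples of non-scattering media; see \cite{CVX}.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\pol^0=[-1,1]^2$, $\pol^1=[-\frac14,\frac14]^2$ and $k_1=2$. Let $A$ and $B$ be the Dirichlet-to-Neumann maps of the square $\pol^0$ for the conductivities $1$ and $\gamma_1$, restricted to the data that are odd in $x_1$. On this space $A$ is coercive. The operator $B-A$ is compact because $\pol^1$ lies in the interior of $\pol^0$, and it is positive by the Dirichlet principle. Hence there are an odd datum $\psi\neq0$ and a number $k_0>1$ with $B\psi=k_0A\psi$.

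Let $w_0$ and $w_1$ be the solutions in $\pol^0$ with datum $\psi$, for the conductivities $1$ and $\gamma_1$. On $\der\pol^0$, the function $W=w_1-w_0$ vanishes and $Z=w_1-k_0w_0$ has zero normal derivative. Extend $W$ to the plane by odd reflections in the lines $x_j\in1+2\ZZ$, and $Z$ by even reflections. Both extensions are harmonic outside $\pol^1+2\ZZ^2$. Define
\[u_1=\frac{k_0W-Z}{k_0-1},\qquad u_0=\begin{cases}w_0&\mbox{in }\pol^0,\\ u_1&\mbox{outside }\pol^0.\end{cases}\]
Then $u_1=w_1$ in $\pol^0$, and $u_0$ satisfies the transmission conditions for $\gamma_0=(\pol^0,k_0)$.

Let $\om\supset\pol^0$ be any Lipschitz domain whose closure avoids the nonzero translates of $\pol^1$ by $2\ZZ^2$. Then $u_0$ and $u_1$ are nonconstant solutions in $\om$ for $\gamma_0$ and $\gamma_1$, and they coincide near $\der\om$. For (i) take $\om=B_{3/2}(0)$. For (ii) take $\om=(-\frac32,\frac32)^2\cup\big((0,2)\times(\frac12,1)\big)$. The functions $W$ and $Z$ vanish on $x_1=0$, and hence on $x_1=2$. So $\phi=u_1|_{\der\om}$ vanishes on the side $\{2\}\times[\frac12,1]$.
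\end{proof}

\section{Final remarks and extensions}
The results also apply when a current $g$ is prescribed on the boundary of a simply connected domain and the voltage is measured. The stream function solves \eqref{conductivity} with $1/k$ in place of $k$. Its Dirichlet datum is a primitive of $g$, and its Neumann datum is, up to sign, the tangential derivative of the voltage. We have used only that $\|\cdot\|_\Sigma$ is a continuous seminorm that vanishes only on currents that are zero on $\Sigma$. So the error in the voltage may be measured in $L^2(\Sigma)$, modulo constants. A bounded current with a jump on a $C^1$ boundary falls under Remark \ref{examples}(2). A current that vanishes on a circular arc falls under (b). Each of the two currents in \cite{S,Han} has a primitive that is monotone on two complementary arcs, as required in (c).

Section \ref{scont} and the proof in case (a) use only that the conductivities are constant on the faces. They apply without change to a common triangulation of two polygonal partitions. Hence a nonelementary datum determines every positive conductivity that is constant on each of finitely many polygons contained in $\om$ and equal to $1$ elsewhere. For this class we thus obtain explicit data of the kind whose existence is proved in \cite{Har}.

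Two questions remain open. The first is whether every nonconstant datum determines the polygon when $k$ is known. By Theorem \ref{mainteo}, a counterexample would need an elementary datum not covered by (b) or (c). By the argument of Section \ref{slip}, a positive answer would give global Lipschitz stability with no further work. The second is to estimate the constant in \eqref{stab} explicitly in terms of $\phi$ and of the number of vertices.

\end{document}
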